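\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algorithmic}
\usepackage[square]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Open Question}
\newcommand{\bM}{\overline{M}}

\title{Temporal Fair Division: Fairness On and Up To Each Day}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In temporal fair division, $n$ agents with additive valuations share $m$ goods that arrive over a known sequence of days. Cookson, Ebadian, and Shah proved that some allocation is stochastically-dominant envy-free up to one good (SD-EF1) per day and proportional up to one good (PROP1) overall. We show that SD-EF1 per day can be combined with PROP1 \emph{up to each day}, and even with epistemic EF1 up to each day, in polynomial time. The result extends to every laminar family of sets of goods. The word ``epistemic'' cannot be dropped, even for three agents with identical orderings.

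We also show that SD-EF1 per day is compatible with envy-freeness up to $O(n)$ goods overall, and with envy-freeness up to $O(n\log m)$ goods up to each day. When the days are identical, it is compatible with SD-EF1 overall.
\end{abstract}

\section{Introduction}

A food bank that serves the same charities every day is judged in two ways. Each delivery should be split fairly, and no charity should fall far behind as the deliveries add up. Classical fair division treats a single set of goods and does not say whether both demands can be met.

\citet{CES} capture this problem in the model of \emph{temporal fair division}. A set of goods $M_t$ arrives on each day $t\in\{1,\dots,k\}$, and all valuations are known in advance. A fairness notion can then be imposed at three scales:
\begin{enumerate}
\item[(1)] \emph{Per day:} on every set $M_t$.
\item[(2a)] \emph{Overall:} on $M_1\cup\dots\cup M_k$.
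\item[(2b)] \emph{Up to each day:} on $M_1\cup\dots\cup M_t$ for every $t$.
\end{enumerate}
Their main theorem gives SD-EF1 per day together with PROP1 overall. The second guarantee concerns only the final day, which may be far off. At the stronger scale (2b), EF1 is unattainable \citep{HPPZ}. \citet{Chen} recently showed that PROP1 is attainable there if nothing is asked of the individual days. This leaves a natural question.
\begin{quote}
\emph{Must we give up fairness on each day in order to be fair up to each day?}
\end{quote}

\subsection{Our Results \& Techniques}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Per day & Over time & Source\\ \hline
\multicolumn{3}{|l|}{\textbf{General Setting}}\\ \hline
SD-EF1 & PROP1 overall & \citet{CES}\\
none & PROP1, $\frac1n$-MMS, $\frac1{n-1}$-EF1 up to each day & \citet{Chen}\\
SD-EF1 & Epistemic EF1, PROP1, $\frac1n$-MMS up to each day & \textbf{Theorem~\ref{thm:main}}\\ \hline
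EF$c$, $c=O(n)$ & EF$c$ overall, $c=O(n)$ & \citet{MS26}\\
SD-EF1 & EF$c$ overall, $c=O(n)$ & \textbf{Theorem~\ref{thm:envy}(a)}\\ \hline
none & EF$c$ up to each day, $c=O(n\log^2m)$ & \citet{MS26}\\
SD-EF1 & EF$c$ up to each day, $c=O(n\log m)$ & \textbf{Theorem~\ref{thm:envy}(b)}\\ \hline
\multicolumn{3}{|l|}{\textbf{Identical Orderings}}\\ \hline
none & EF1 up to each day is impossible & \textbf{Theorem~\ref{thm:orderings}}\\ \hline
\multicolumn{3}{|l|}{\textbf{Identical Days}}\\ \hline
SD-EF1 & SD-PROP1 overall & \citet{CES}\\
SD-EF1 & SD-EF1 overall & \textbf{Theorem~\ref{thm:days}}\\ \hline
\end{tabular}
\caption{Earlier and new results. In each positive row, one allocation has all the listed properties.}
\label{tab:results}
\end{table}

In Section~\ref{sec:general}, we show that nothing has to be given up. Every instance has an allocation that is SD-EF1 per day and \emph{epistemic} EF1 up to each day, and one can be found in polynomial time (Theorem~\ref{thm:main}). Epistemic EF1 implies PROP1, so this strengthens the main theorem of \citet[Theorem~1]{CES}. For two agents it coincides with EF1, so we also recover their Theorem~3.

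The proof treats a whole block of days as if it were a single round of picking. Each agent has $n$ numbers that tell her what each place in the picking order guarantees her. We show that two blocks with such a description can be merged into a third. In the same section, a different method bounds the actual envy over time while keeping SD-EF1 per day (Theorem~\ref{thm:envy}).

The later sections answer questions posed by \citet{CES}. In Section~\ref{sec:orderings}, we show that EF1 up to each day can fail under identical orderings, which settles that half of their Open Question~3. In Section~\ref{sec:days}, we obtain SD-EF1 both per day and overall for identical days, which settles their Open Question~2. In Section~\ref{sec:laminar}, we extend Theorem~\ref{thm:main} to laminar families and settle their Open Question~4. We do not resolve their Open Question~1, which asks for exact EF1 overall together with (SD-)EF1 per day. Table~\ref{tab:results} gives a summary.

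\subsection{Related Work}

\paragraph{Fairness up to each day.}
With one good per day, \citet{HPPZ} show that EF1 can be maintained for two agents but not for three, and \citet{ELLNT} study special cases and complexity. The work closest to ours is that of \citet{Chen}, who maintains PROP1, $\frac1n$-MMS, and a $\frac1{n-1}$-approximation of EF1 in this model. Chen's algorithm makes a forward pass for each agent separately and then one backward pass that assigns the goods. We borrow this two-pass plan. Our passes carry different information, which yields the per day guarantee, the epistemic guarantee, and the laminar extension. We recover Chen's first two guarantees but do not claim the third.

\paragraph{Envy-freeness up to $c$ goods.}
\citet{MS26} obtain EF$c$ up to each day for $c=O(n\log^2m)$, and EF$c$ both per day and overall for $c=O(n)$. Theorem~\ref{thm:envy} improves both statements. Its proof applies vector balancing to the lottery that \citet{Aziz} builds from the eating rule of \citet{BM}. The idea of counting large goods separately in order to get EF$c$ is from \citet{MS22}.

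\paragraph{Picking sequences and epistemic fairness.}
\citet{CES} sort each day's goods as in \citet{BL}, run the algorithm of \citet{BB}, and turn the result into picking sequences. We repeat the sorting step after every merge. For a single valuation, our merge is the differencing step of \citet{KK}, and opposite picking orders on two days appear in \citet{ELLNT}. Epistemic envy-freeness is due to \citet{ABCGL}. Our Lemma~\ref{lem:pick} is essentially the observation that \citet{CGRSV} use to obtain epistemic EFX.

\paragraph{Repeated fair division.}
\citet{ILNN} study identical days, mainly for two agents or for a number of days divisible by $n$. \citet{AS} study ordinal guarantees after each day when every agent gets one item per day. Theorem~\ref{thm:days} restricts none of these numbers.

\section{Preliminaries}

\subsection{Model}

\paragraph{Agents, goods, and valuations.}
Write $[r]=\{1,\dots,r\}$. The agents are $N=[n]$ with $n\ge2$. The \emph{days} $M_1,\dots,M_k$ are disjoint nonempty sets of goods. We put $\bM_t=M_1\cup\dots\cup M_t$, $M=\bM_k$, and $m=|M|$. Agent $i$ has an additive valuation $v_i:2^M\to\mathbb R_{\ge0}$. An allocation of $S\subseteq M$ is a partition $A=(A_1,\dots,A_n)$ of $S$ into possibly empty bundles.

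\paragraph{Preferences.}
Our constructions pad each day with \emph{dummy} goods of value zero until its size is a multiple of $n$, and delete them at the end. The weak order $\succeq_i$ compares goods by $v_i$, except that dummies are strictly below all real goods. An agent's \emph{favorite} good in a set is determined by a fixed strict refinement of $\succeq_i$. A \emph{ranking} is a bijection $\pi:N\to[n]$. In \emph{round-robin} with ranking $\pi$, agent $i$ takes her favorite remaining good at turns $\pi(i),n+\pi(i),2n+\pi(i),\dots$.

\paragraph{Restrictions.}
An instance has \emph{identical valuations} if all $v_i$ are equal, and \emph{identical orderings} if all $\succeq_i$ are equal. It has \emph{identical days} if each $M_t$ is the image of $M_1$ under a bijection that preserves every $v_i$.

\subsection{Fairness Desiderata}

Throughout this subsection, $A$ is an allocation of a set $S$.

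\begin{definition}[EF$c$]
$A$ is envy-free up to $c$ goods if for all $i,j\in N$ there is $D\subseteq A_j$ with $|D|\le c$ and $v_i(A_i)\ge v_i(A_j\setminus D)$.
\end{definition}

\begin{definition}[SD-EF1]
$A$ is SD-EF1 if for all $i,j\in N$ there is $D\subseteq A_j$ with $|D|\le1$ such that, for every real $x$, the set $A_i$ contains at least as many goods $g$ with $v_i(g)\ge x$ as $A_j\setminus D$ does.
\end{definition}

\begin{definition}[Epistemic EF1 (EEF1)]
$A$ is EEF1 if for every $i\in N$ the set $S\setminus A_i$ can be partitioned into $n-1$ bundles, each of which is worth at most $v_i(A_i)$ to agent $i$ after the removal of at most one good.
\end{definition}

\begin{definition}[PROP1 and MMS]
$A$ is PROP1 if every agent $i$ with $A_i\ne S$ has $v_i(A_i)+v_i(g)\ge v_i(S)/n$ for some $g\in S\setminus A_i$. It is $\gamma$-MMS if $v_i(A_i)\ge\gamma\min_j v_i(B_j)$ for every agent $i$ and every allocation $B$ of $S$.
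\end{definition}

EF1 implies EEF1, and the two agree when $n=2$. Deleting dummies preserves EF$c$ and EEF1.

\begin{proposition}\label{prop:implies}
Every EEF1 allocation is PROP1 and $\frac1n$-MMS.
\end{proposition}
\begin{proof}
Fix $i$, and let $D\subseteq S\setminus A_i$ consist of the at most $n-1$ removed goods. Then $v_i(S\setminus D)\le n\,v_i(A_i)$. If $g$ is her best good outside $A_i$, then $v_i(S)\le n\,v_i(A_i)+(n-1)v_i(g)$, which gives PROP1. Every allocation of $S$ has a bundle disjoint from $D$, and that bundle is worth at most $n\,v_i(A_i)$ to her.
\end{proof}

Call an allocation of a padded set \emph{interlaced} if, for some $\rho$, the bundles can be listed as $A_i=\{g_{i,1},\dots,g_{i,\rho}\}$ with $g_{i,\ell}\succeq_i g_{j,\ell+1}$ for all $i,j\in N$ and $\ell<\rho$. The following fact is standard.

\begin{proposition}\label{prop:interlace}
Round-robin with any ranking is interlaced. An interlaced allocation is SD-EF1 once the dummies are deleted.
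\end{proposition}
\begin{proof}
In round-robin, the $(\ell+1)$-th pick of $j$ is still available at the $\ell$-th pick of $i$. In an interlaced allocation, $g_{j,\ell+1}\mapsto g_{i,\ell}$ is an injection from $A_j\setminus\{g_{j,1}\}$ to $A_i$. It never lowers $v_i$, and it sends real goods to real goods.
\end{proof}

\subsection{Temporal Fairness}

An allocation $A$ of $M$ has a property \emph{on} $S\subseteq M$ if $(A_1\cap S,\dots,A_n\cap S)$ has it as an allocation of $S$. It has the property \emph{per day} if it has it on every $M_t$, \emph{overall} if it has it on $M$, and \emph{up to each day} if it has it on every $\bM_t$.

\section{General Preferences}\label{sec:general}

This section places no restriction on the agents or the days. We begin with the main result.

\begin{theorem}\label{thm:main}
Every temporal fair division instance has an allocation that is SD-EF1 per day and EEF1 up to each day, and one can be computed in polynomial time. In particular, this allocation is PROP1 and $\frac1n$-MMS up to each day.
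\end{theorem}

\subsection{Epistemic EF1 Up To Each Day}

A \emph{merge tree} is a rooted tree whose leaves are the days and whose other nodes each have two ordered children. We identify a node with the set of goods below it. For Theorem~\ref{thm:main}, we use the tree in which $\bM_t$ has children $\bM_{t-1}$ and $M_t$ for each $t\ge2$. Algorithm~\ref{alg:main} works on any merge tree and has three steps.

\begin{algorithm}[t]
\caption{SD-EF1 Per Day + EEF1 on Every Node}\label{alg:main}
\textbf{Input} A padded instance and a merge tree

\textbf{Output} An allocation $A$ of $M$
\begin{algorithmic}[1]
\FOR{each node $S$, children before parents, and each $i\in N$}
  \IF{$S$ is a day}
    \STATE List $S$ as $o_1,o_2,\dots$ from the favorite good of $i$ downwards
    \STATE $b_i^S(q)\gets v_i(\{o_q,o_{n+q},o_{2n+q},\dots\})$ for all $q\in[n]$
  \ELSE
    \STATE $u_i^S(q)\gets b_i^L(q)+b_i^R(n+1-q)$ for all $q\in[n]$, where $L,R$ are the children of $S$
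    \STATE $b_i^S\gets$ the entries of $u_i^S$ in non-increasing order
  \ENDIF
\ENDFOR
\STATE $\pi^M\gets$ any ranking
\FOR{each node $S$ with children $L,R$, parents before children}
  \FOR{each $i\in N$ in increasing order of $\pi^S(i)$}
    \STATE Agent $i$ claims the unclaimed label $p\in[n]$ with the largest $u_i^S(p)$ (smallest $p$ on ties)
    \STATE $\pi^L(i)\gets p$ and $\pi^R(i)\gets n+1-p$
  \ENDFOR
\ENDFOR
\RETURN the allocation $A$ that divides each $M_t$ by round-robin with ranking $\pi^{M_t}$
\end{algorithmic}
\end{algorithm}

\paragraph{Share vectors.}
For each node $S$, agent $i$ computes a vector $b_i^S(1)\ge\dots\ge b_i^S(n)$ from her own values alone. The entry $b_i^S(q)$ is the value she is promised from $S$ if her rank there is $q$. For a day, it is what position $q$ would get in round-robin if everyone had her valuation. A node with children $L$ and $R$ has $n$ \emph{labels}, and label $q$ stands for rank $q$ in $L$ together with rank $n+1-q$ in $R$. Her share vector for this node lists her values for the labels in sorted order.

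\paragraph{Passing rankings down.}
Given a ranking for $S$, the agents choose labels in that order. They may disagree about which labels are best, but the agent of rank $r$ always gets one of her $r$ best. Each label is chosen exactly once, so the choices define rankings for $L$ and $R$, one the reverse of the other.

\paragraph{Final allocation.}
Each day is divided by round-robin with the ranking it has received. Proposition~\ref{prop:interlace} immediately gives the first guarantee.

\begin{lemma}\label{lem:perday}
The output of Algorithm~\ref{alg:main} is SD-EF1 per day.
\end{lemma}

For the second guarantee, we apply the next lemma both to goods and to labels.

\begin{lemma}\label{lem:pick}
Objects $o_1,\dots,o_\nu$ with weights $w(o_1)\ge\dots\ge w(o_\nu)$ are taken one per turn. At each turn in a set $P\subseteq[\nu]$, an agent takes the remaining object of least index. The other turns are arbitrary. Then the objects can be relisted as $h_1,\dots,h_\nu$ so that her objects are $\{h_s:s\in P\}$ and
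\[
w(h_s)\ge w(o_s)\ \text{ for } s\in P,\qquad w(h_s)\le w(o_s)\ \text{ for } s\notin P.
\]
\end{lemma}
\begin{proof}
For $s\in P$, let $h_s$ be the object she takes at turn $s$. Only $s-1$ objects are gone by then, so its index is at most $s$. Fill the other positions with the other objects in increasing order of index.

Suppose that $s\notin P$ and that $h_s$ has index less than $s$. Earlier positions outside $P$ hold even smaller indices, and an earlier position $s'\in P$ holds an index at most $s'<s$. Then $h_1,\dots,h_s$ are $s$ distinct objects of index less than $s$, which is impossible.
\end{proof}

The key invariant has two sides. An agent gets at least what her rank promises, and the goods she does not get can be packed within her shares for the other ranks.

\begin{lemma}\label{lem:invariant}
Let $A$ be the output of Algorithm~\ref{alg:main}, let $S$ be a node, let $i\in N$, and put $r=\pi^S(i)$. There is a partition $(X_1,\dots,X_n)$ of $S$ with $X_r=A_i\cap S$ such that:
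\begin{enumerate}
\item[(a)] $v_i(X_r)\ge b_i^S(r)$, and $v_i(X_q)\le b_i^S(q)$ for all $q\ne r$;
\item[(b)] for all $q\ne r$, removing at most one good from $X_q$ leaves a set worth at most $v_i(X_r)$ to $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction from the leaves and omit the subscript $i$ from $v$, $b$, and $u$.

\emph{Days.} Let $S$ be a day with $n\rho$ goods, listed as $o_1,\dots,o_{n\rho}$ in the order of agent $i$. Apply Lemma~\ref{lem:pick} with $w=v$ and $P=\{r,n+r,\dots\}$, and put $X_q=\{h_q,h_{n+q},\dots\}$. Then $X_r=A_i\cap S$, and summing the inequalities of that lemma gives (a). For $q\ne r$ and $1\le\ell<\rho$,
\begin{equation}\label{eq:chain}
v(h_{\ell n+q})\le v(o_{\ell n+q})\le v(o_{(\ell-1)n+r})\le v(h_{(\ell-1)n+r}).
\end{equation}
Summing over $\ell$ gives $v(X_q\setminus\{h_q\})\le v(X_r)$, which is (b).

\emph{Merging.} Let $S$ have children $L$ and $R$, and let $p$ be the label that $i$ claims at $S$. Write $q^*=n+1-q$. Her ranks in $L$ and $R$ are $p$ and $p^*$. Let $(X^L_q)_q$ and $(X^R_q)_q$ be the partitions given by induction, and define
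\[
Y_q=X^L_q\cup X^R_{q^*}\qquad(q\in[n]).
\]
These sets partition $S$, and $Y_p=A_i\cap S$. By (a) for the children,
\begin{equation}\label{eq:labels}
v(Y_p)\ge u^S(p),\qquad v(Y_q)\le u^S(q)\ \text{ for } q\ne p.
\end{equation}

If $q>p$, then (a) and the monotonicity of $b^L$ give
\[
v(X^L_q)\le b^L(q)\le b^L(p)\le v(X^L_p).
\]
By (b), the set $X^R_{q^*}$ is worth at most $v(X^R_{p^*})$ after at most one good is removed. Hence $Y_q$ is worth at most $v(Y_p)$ after the same removal. If $q<p$, then $q^*>p^*$, and the same argument applies with the roles of $L$ and $R$ exchanged.

\emph{Reindexing.} List the labels by non-increasing $u^S$, with smaller labels first on ties. The $q$-th label in this list has value $b^S(q)$, and agent $i$ takes the first remaining label at turn $r$. Lemma~\ref{lem:pick} with $P=\{r\}$ relists the labels as $h_1,\dots,h_n$ with $h_r=p$, $u^S(p)\ge b^S(r)$, and $u^S(h_q)\le b^S(q)$ for $q\ne r$. Put $X_q=Y_{h_q}$. Then (a) follows from \eqref{eq:labels}, and (b) was shown in the previous paragraph.
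\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:perday} gives SD-EF1 per day. Every $\bM_t$ is a node of our tree, so Lemma~\ref{lem:invariant}(b) gives EEF1 up to each day. Proposition~\ref{prop:implies} gives PROP1 and $\frac1n$-MMS. The padded instance has at most $m+nk$ goods, and the tree has $2k-1$ nodes. The algorithm only adds, sorts, and picks, and each number it computes is an agent's value for a set of goods. It therefore runs in polynomial time.
\end{proof}

Two natural strengthenings of Theorem~\ref{thm:main} are false. EEF1 cannot be replaced by EF1 (see Section~\ref{sec:orderings}). The factor $\frac1n$ cannot be raised either, even overall. To see this, let all agents value $n-1$ goods on day~1 at $n$ each, and $n$ goods on day~2 at $1$ each. EF1 on day~2 leaves some agent with a total value of $1$, although $M$ splits into $n$ bundles of value $n$.

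\subsection{Bounding the Actual Envy}

EEF1 does not compare an agent with the bundles that the others really hold. The next result does, using different allocations from the one above.

\begin{theorem}\label{thm:envy}
Every temporal fair division instance has
\begin{enumerate}
\item[(a)] an allocation that is SD-EF1 per day and EF$c$ overall, with $c=O(n)$;
\item[(b)] an allocation that is SD-EF1 per day and EF$c$ up to each day, with $c=O(n\log(nk))$.
\end{enumerate}
\end{theorem}

Part (b) gives $c=O(n\log m)$, because $k\le m$ and every allocation is EF$n$ when $m\le n$.

\paragraph{A lottery for each day.}
Consider a padded day with $n\rho$ goods. During the time interval $[0,\rho)$, let every agent eat her favorite unfinished good at unit speed. Cut this interval into \emph{slices} at the integers and at the times when a good is finished. Every slice $I$ has length $|I|\le1$, and the first has length at least $1/n$. Let $g_j(I)$ be the good that $j$ eats during $I$, and put $f_i(I)=v_i(g_i(I))$. Then $f_i$ is non-increasing during the day, and $v_i(g_j(I))\le f_i(I)$ for all $j$.

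For each agent $j$, each $\ell\in[\rho]$, and each slice $I\subseteq[\ell-1,\ell)$, join the vertex $(j,\ell)$ to the good $g_j(I)$ by an edge of weight $|I|$. The weights form a fractional perfect matching in a bipartite multigraph. By the Birkhoff--von Neumann theorem, they are the marginals of a lottery over perfect matchings, which we call \emph{outcomes}.

An outcome $\omega$ gives agent $j$ a set $P_j$ of slices, one from each unit interval, and with them the goods $g_j(I)$ for $I\in P_j$. A good eaten in a later slice is available in all earlier ones. Hence every outcome is interlaced, and so SD-EF1.

For a function $w$ on slices, define the following difference of sums over the slices of this day:
\[
\delta_j(\omega,w)=\sum_{I\in P_j}w(I)-\sum_I|I|\,w(I).
\]
It has mean zero under the lottery. If $w$ is non-increasing during the day and takes values in $[0,1]$, then $|\delta_j(\omega,w)|\le1$. Indeed, each unit interval contributes at most the drop of $w$ within it, and these drops sum to at most $1$.

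\paragraph{Test functions.}
Fix a positive integer $\Delta$ and a day $T$. If the slices of the first $T$ days have total length less than $3\Delta$, then every agent holds fewer than $3\Delta$ goods of $\bM_T$, and there will be nothing to prove for this $T$.

Otherwise, for each agent $i$, sort these slices by non-increasing $f_i$, breaking ties chronologically. Let $H$ be the shortest initial segment of total length at least $3\Delta$, and let $\tau$ be the least value of $f_i$ on $H$. Let $\alpha_{i,T}$ be the indicator function of $H$. Let $\beta_{i,T}$ equal $1$ on $H$ and $f_i/\tau$ on the other slices of the first $T$ days, with $0/0=0$. Both functions take values in $[0,1]$ and are non-increasing during each day.

\begin{lemma}\label{lem:tests}
Suppose outcomes $\omega_1,\dots,\omega_T$ of the first $T$ days satisfy $\bigl|\sum_{t\le T}\delta_j(\omega_t,w)\bigr|\le\Delta$ for all $i,j\in N$ and $w\in\{\alpha_{i,T},\beta_{i,T}\}$. Then the resulting allocation $A$ of $\bM_T$ is EF$(4\Delta+1)$.
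\end{lemma}
\begin{proof}
Fix $i$ and $j$, and drop the subscripts of $\alpha$ and $\beta$. Write $w(P_j)$ for the sum of $w$ over the slices that $j$ gets in the first $T$ days, and $\overline w$ for the sum of $|I|\,w(I)$ over all slices of these days. Then $3\Delta\le\overline\alpha\le3\Delta+1$. Remove from $A_j$ the goods that come from slices in $H$. There are $\alpha(P_j)\le4\Delta+1$ of them. Agent $i$ values the rest at no more than
\[
\tau\bigl(\beta(P_j)-\alpha(P_j)\bigr)\le\tau(\overline\beta-\overline\alpha+2\Delta)\le\tau(\overline\beta-\Delta)\le\tau\beta(P_i)\le f_i(P_i)=v_i(A_i).\qedhere
\]
\end{proof}

\paragraph{Choosing the outcomes.}
We use the following vector balancing result.

\begin{theorem}[\citealp{AB}]\label{thm:AB}
There is an absolute constant $K$ such that, for any finite sets $V_1,\dots,V_k\subseteq[-1,1]^d$ whose convex hulls all contain $0$, one can choose $z_t\in V_t$ with $\|z_1+\dots+z_k\|_\infty\le K\sqrt d$.
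\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:envy}(a)]
Take $T=k$ and $\Delta=\lceil\sqrt2Kn\rceil$. Represent each outcome $\omega$ by the $2n^2$ numbers $\delta_j(\omega,\alpha_{i,k})$ and $\delta_j(\omega,\beta_{i,k})$ for $i,j\in N$. These vectors lie in $[-1,1]^{2n^2}$ and have mean zero on each day. Theorem~\ref{thm:AB} selects one outcome per day so that Lemma~\ref{lem:tests} applies.
\end{proof}

Part (b) must control the test functions for all $T$ at once. It is proved in Appendix~\ref{app:envy}.

\section{Identical Orderings}\label{sec:orderings}

We now ask whether agreement among the agents lets us replace EEF1 by EF1 in Theorem~\ref{thm:main}. Agreement on values is enough, but agreement on the ordering is not.

\paragraph{Possibilities.}
With a common valuation, the promises in the share vectors are met exactly.

\begin{proposition}\label{prop:identical}
Under identical valuations, the output of Algorithm~\ref{alg:main} is EF1 on every node.
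\end{proposition}
\begin{proof}
All agents have the same vectors $b^S$ and $u^S$. We show by induction that $A$ is EF1 on $S$ and that $v(A_i\cap S)=b^S(\pi^S(i))$ for all $i$. On a day, turn $s$ of round-robin takes a good of the $s$-th highest value, so both claims hold. At any other node, the agent of rank $r$ claims a label $p$ with $u^S(p)=b^S(r)$, and by induction she receives exactly this value. For $i\ne j$, agent $i$ is ranked before $j$ in one of the two children and does not envy $j$ there. The allocation is EF1 on the other child, so it is EF1 on $S$.
\end{proof}

\paragraph{Impossibilities.}
\citet{HPPZ} give an instance with three agents, nonnegative additive valuations, and one good per day in which no allocation is EF1 up to each day. We make its orderings identical by adding large common offsets and filler goods. \citet{Teh} uses a related padding to make the costs of chores nearly equal.

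\begin{theorem}\label{thm:orderings}
There is an instance with three agents and identical orderings in which no allocation is EF1 up to each day.
\end{theorem}
\begin{proof}
Let the instance of \citet{HPPZ} have goods $g_1,\dots,g_s$ and valuations $w_1,w_2,w_3$. Each of its finitely many allocations violates EF1 on some prefix through strict inequalities. After a small perturbation and a rescaling, we may therefore assume that $0<w_i(g_t)<1$ for all $i$ and $t$.

Build an instance with $2s$ days. Day $2t-1$ has one good $a_t$ with $v_i(a_t)=10^t+w_i(g_t)$. Day $2t$ has two goods $a'_t$ and $a''_t$, each worth $10^t$ to everyone. All agents have the ordering $\dots\succ a_t\succ a'_t\sim a''_t\succ a_{t-1}\succ\cdots$. Suppose that $A$ is EF1 up to each day.

The goods before day $2t-1$ have total value less than $10^t$ for every agent. If one agent received two of $a_t,a'_t,a''_t$, then another would receive none, and EF1 would fail after day $2t$. So each agent receives exactly one of the three.

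Let $B$ give each $g_t$ to the owner of $a_t$, and put $G_t=\{g_1,\dots,g_t\}$. The offsets cancel, so
\[
v_i(A_j\cap\bM_{2t-2})-v_i(A_i\cap\bM_{2t-2})=w_i(B_j\cap G_{t-1})-w_i(B_i\cap G_{t-1})
\]
for all $i,j,t$, where $\bM_0=G_0=\emptyset$. Now let $j$ own $a_t$. This is every agent's best good in $\bM_{2t-1}$, so EF1 after day $2t-1$ makes the left side at most $0$ for every $i$. Thus $B$ gives each good to an agent whom nobody envies at that time. Such a step preserves EF1, so $B$ is EF1 up to each day, a contradiction.
\end{proof}

\section{Identical Days}\label{sec:days}

For identical days, \citet[Theorem~9]{CES} obtain SD-EF1 per day and SD-PROP1 overall, where SD-PROP1 is an ordinal form of PROP1 that SD-EF1 implies. The stronger property can be had at both scales.

\begin{theorem}\label{thm:days}
Every instance with identical days has an allocation that is SD-EF1 per day and SD-EF1 overall, and one can be computed in polynomial time.
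\end{theorem}
\begin{proof}
After padding, there are $n\rho$ \emph{types} of goods, and each day has one copy of each type. Run round-robin on all $kn\rho$ goods together, ignoring the days. Split the $k\rho$ picks of each agent into $\rho$ consecutive groups of $k$ picks.

Form a bipartite multigraph with the pairs $(i,\ell)\in N\times[\rho]$ on one side and the types on the other. Each pick in the $\ell$-th group of agent $i$ gives an edge from $(i,\ell)$ to the type picked. Every vertex has degree $k$. By K\H{o}nig's theorem, the edges split into $k$ perfect matchings, which can be found in polynomial time. On day $t$, give agent $i$ the copies of the types that the $t$-th matching assigns to $(i,1),\dots,(i,\rho)$.

Each agent gets as many copies of each type as she did in round-robin, so the allocation is SD-EF1 overall. Now fix a day. Agent $i$ chose the type matched to $(i,\ell)$ within the first $\ell k$ rounds. Agent $j$ chose the type matched to $(j,\ell+1)$ after those rounds, so a copy of it was available when $i$ chose. The day's allocation is therefore interlaced, and Proposition~\ref{prop:interlace} applies.
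\end{proof}

\section{Beyond Temporal Fair Division}\label{sec:laminar}

A family $\mathcal L$ of nonempty subsets of $M$ is \emph{laminar} if any two members are disjoint or nested. Such a family describes goods sorted into categories and subcategories. \citet[Theorem~10]{CES} achieve EF1 on every member for two agents. Our algorithm extends this to any number of agents.

\begin{theorem}\label{thm:laminar}
For any additive valuations and any laminar family $\mathcal L$, one can compute in polynomial time an allocation that is EEF1, and hence PROP1, on every member of $\mathcal L$, and SD-EF1 on every inclusion-minimal member. Under identical valuations, it is EF1 on every member.
\end{theorem}
\begin{proof}
Add $M$ to $\mathcal L$ and view the family as a tree under inclusion. Whenever a node has children that do not cover it, add the uncovered part as a new leaf. While a node has more than two children, insert the union of two of them as a new node. Treat the leaves as days. The result is a merge tree with at most $2m-1$ nodes. It contains every member of $\mathcal L$, and the minimal members are leaves. Now apply Lemmas~\ref{lem:perday} and~\ref{lem:invariant} and Propositions~\ref{prop:implies} and~\ref{prop:identical}.
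\end{proof}

The sets $\bM_t$ form a laminar family. By Theorem~\ref{thm:orderings}, the last sentence of Theorem~\ref{thm:laminar} therefore fails under identical orderings.

\paragraph{Chores.}
The SD-EF1 and EEF1 guarantees also hold when all values are nonpositive and the removed item comes from the agent's own bundle. Rank the dummies first instead of last. Round-robin then matches each real chore of $i$, except her last, with a distinct real chore of $j$ that she finds at least as bad. This is SD-EF1 for chores. In Lemma~\ref{lem:invariant}, summing \eqref{eq:chain} gives
\[
v(X_r\setminus\{h_{(\rho-1)n+r}\})\ge v(X_q\setminus\{h_q\})\ge v(X_q),
\]
and the rest of that proof does not depend on signs. By contrast, no finite approximation of EF1 up to each day can be guaranteed for chores when $n\ge3$ \citep{Chen,Teh}.

\section{Discussion}

SD-EF1 per day is compatible with epistemic EF1 at all times, and also with a bound on the actual envy that grows at most logarithmically in the number of days. The first open question of \citet{CES} lies beyond both results, and we cannot yet answer a weaker form of it.

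\begin{question}
Is there an absolute constant $c$ such that SD-EF1 per day and EF$c$ overall can always be achieved together? Does $c=1$ suffice?
\end{question}

Theorems~\ref{thm:main} and~\ref{thm:envy} use different allocations, and it would be useful to merge them.

\begin{question}
Can one allocation be SD-EF1 per day and both PROP1 and EF$c$ up to each day, with $c$ depending only on $n$?
\end{question}

Finally, the proof of Theorem~\ref{thm:orderings} needs values that grow over time. It does not decide whether EF1 up to each day is achievable with identical days.

\appendix
\section{Omitted from Section~\ref{sec:general}}\label{app:envy}

For a real random variable $Z$, let $\|Z\|_{\psi_2}=\inf\{\sigma>0:\mathbb E\exp(Z^2/\sigma^2)\le2\}$. This is a norm, and $\|Z\|_{\psi_2}\le\sigma$ implies $\Pr[|Z|>x]\le2\exp(-x^2/\sigma^2)$.

\begin{theorem}[\citealp{KRR}]\label{thm:KRR}
For any vectors $y_1,\dots,y_\nu$ of Euclidean norm at most $1$, there are random signs $\varepsilon_1,\dots,\varepsilon_\nu\in\{-1,1\}$ such that $\bigl\|\langle x,\sum_{p\le s}\varepsilon_py_p\rangle\bigr\|_{\psi_2}\le10\|x\|_2$ for every $s\le\nu$ and every vector $x$.
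\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:envy}(b)]
Let $\Delta=\lceil Cn\log(nk)\rceil\ge n$ for a large absolute constant $C$. A \emph{test} consists of a day $T$, agents $i$ and $j$, and a function $w\in\{\alpha_{i,T},\beta_{i,T}\}$. There are at most $2n^2k$ tests. Given a test and an outcome $\omega$ of a day $t\le T$, write $a(\omega)=\delta_j(\omega,w)\in[-1,1]$. By Lemma~\ref{lem:tests}, it suffices to choose outcomes with $|\sum_{t\le T}a(\omega_t)|\le\Delta$ for every test.

\emph{Encoding the outcomes.} If agent $i$ has positive value for some good of day $t$, let $\lambda_{i,t}$ be the least integer power of two that is at least $\max_{g\in M_t}v_i(g)$. For an outcome $\omega$ of day $t$, define a vector $z(\omega)$ with coordinates indexed by triples $(i,j,\lambda)$. Its entry at $(i,j,\lambda_{i,t})$ is $\delta_j(\omega,f_i/\lambda_{i,t})/n$ whenever $\lambda_{i,t}$ is defined, and its other entries are zero. Then $\|z(\omega)\|_2\le1$.

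Fix a test, with its set $H$ and threshold $\tau$. Call a day \emph{heavy} if $H$ contains one of its slices. In that case $H$ contains the first slice of the day, whose length is at least $1/n$. So there are at most $n(3\Delta+1)\le4n\Delta$ heavy days. We claim that, for all outcomes of the first $T$ days,
\begin{equation}\label{eq:split}
a(\omega)=\langle\theta,z(\omega)\rangle+e(\omega),
\end{equation}
where $\|\theta\|_2\le4n$, $|e(\omega)|\le3$, and $e(\omega)=0$ unless the day of $\omega$ is heavy.

If $w=\alpha_{i,T}$ or $\tau=0$, take $\theta=0$. Otherwise, let $\theta$ have entry $n\lambda/\tau$ at $(i,j,\lambda)$ for each $\lambda<2\tau$, and zeros elsewhere. These entries sum to at most $4n$. We always have $|\langle\theta,z(\omega)\rangle|\le2$, so $|e(\omega)|\le3$. On a day that is not heavy, $w=f_i/\tau$ and all values of $i$ are at most $\tau$. Either these values are all zero or $\lambda_{i,t}<2\tau$. In both cases $a(\omega)=\langle\theta,z(\omega)\rangle$, which proves the claim.

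\emph{Halving the lotteries.} Replace each day's lottery by a list of $2^h$ outcomes, with repetitions allowed. For large $h$, the lists can approximate the lotteries so well that, for every test, the average of $a$ over each relevant list is at most $1/k$ in absolute value. Define the \emph{score} of a test as the sum of these averages over the days $t\le T$. Initially, every score is at most $1$ in absolute value.

For $\ell=h,h-1,\dots,1$, halve the lists as follows. Pair up the $2^\ell$ entries of each list. For each pair $p=(\omega_p,\omega'_p)$, form the vector
\[
y_p=\tfrac13\bigl(z(\omega_p)-z(\omega'_p),\ \mathbf 1_p\bigr),
\]
where $\mathbf 1_p$ is a unit vector in a new coordinate used only by $p$. Its norm is at most $\sqrt5/3<1$. Order the pairs by day and draw signs from Theorem~\ref{thm:KRR}. Keep $\omega_p$ if $\varepsilon_p=1$, and keep $\omega'_p$ otherwise.

This step changes the score of a test by $2^{-\ell}\sum_p\varepsilon_p\bigl(a(\omega_p)-a(\omega'_p)\bigr)$, where $p$ ranges over the pairs of the first $T$ days. By \eqref{eq:split}, the change is the inner product of the prefix sum $\sum_p\varepsilon_py_p$ with
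\[
x=3\cdot2^{-\ell}\Bigl(\theta,\ \bigl(e(\omega_p)-e(\omega'_p)\bigr)_p\Bigr).
\]
At most $4n\Delta\cdot2^{\ell-1}$ pairs belong to heavy days. Since $\Delta\ge n$,
\[
\|x\|_2\le3\cdot2^{-\ell}\Bigl(4n+6\sqrt{4n\Delta\cdot2^{\ell-1}}\Bigr)=O\bigl(2^{-\ell/2}\sqrt{n\Delta}\bigr).
\]
The change therefore has $\psi_2$-norm $O(2^{-\ell/2}\sqrt{n\Delta})$. This bound holds conditionally on any history of the earlier steps, and hence unconditionally.

By the triangle inequality, the total change over all steps has $\psi_2$-norm at most $K'\sqrt{n\Delta}$, where $K'$ is an absolute constant that does not depend on $C$. Its absolute value exceeds $\Delta/2$ with probability at most $2\exp\bigl(-\Delta/(4K'^2n)\bigr)$, which is less than $1/(2n^2k)$ for large $C$. With positive probability, all final scores are thus at most $1+\Delta/2\le\Delta$ in absolute value. Each list now holds a single outcome, and these outcomes pass every test.
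\end{proof}

\end{document}
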